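# Private clustering with outliers: factor 3, and better bounds with capacities and fairness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rösner and Schmidt showed that an α-approximation for k-center with outliers gives an (α+2)-approximation when every cluster must contain at least ℓ points. The resulting factors, 4 for k-center and 5 for k-supplier, match the best known. We obtain factor 3 for both, under any upward-closed privacy condition. For k-supplier this is optimal unless P = NP. When capacities are added, we improve the best known factor from 25 to 17, and from 23 to 11 for uniform capacities. These two bounds are new even without privacy. We also improve the bounds for private fair clustering.

## 1. Problems and results

We are given a set P of n *points* and a set L of *locations* in a metric space, and integers k and z < n. A *solution* opens a set S ⊆ L with |S| ≤ k and chooses disjoint clusters Q_f ⊆ P for f ∈ S. At most z points, the *outliers*, may remain unclustered. We minimize the *radius* max{d(f,j) : f ∈ S, j ∈ Q_f}.

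This is the setting of Rösner and Schmidt [12]. We call it the *supplier* version, and call the case P = L the *center* version. We consider the following constraints.

* **Privacy:** |Q_f| ≥ ℓ for an integer ℓ ≥ 1. The case ℓ = 1 is no restriction.
* **Strong privacy:** points have colors, and every cluster has at least ℓ_i points of each color i.
* **Capacities:** |Q_f| ≤ u(f) for integers u(f) ≥ ℓ. They are *uniform* if u is constant, and *soft* if a location may be opened repeatedly.
* **Fairness:** every cluster has the same color proportions as P.

**Theorem 1.** Suppose each location f has an upward-closed family 𝒜_f of subsets of P, with a polynomial-time membership test, and we require Q_f ∈ 𝒜_f. The supplier problem with outliers then has a 3-approximation. This also holds if points have nonnegative weights and z bounds the total weight of the outliers.

Theorem 1 covers privacy, location-dependent lower bounds and strong privacy.

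**Theorem 2.** The private capacitated supplier problem with outliers has a 17-approximation. The factor is 11 for uniform capacities and 9 for uniform soft capacities. Without outliers, it is 11 for arbitrary capacities.

**Theorem 3.** Without outliers, private fair k-center has a 5-approximation and private fair k-supplier has a 7-approximation. With arbitrary capacities in addition, the factors are 12 and 15.

All algorithms are deterministic, run in polynomial time and violate no constraint. The table lists the best previous polynomial-time bounds known to me. An entry a / b refers to center / supplier.

| Constraints | Previous | Here |
|---|---|---|
| privacy, outliers | 4 / 5 [1, 2, 12] | **3 / 3** |
| location-dependent lower bounds, outliers | 5 [2] | **3** |
| strong privacy | 4 / 5 [12] | **2 / 3** |
| capacities, outliers, with or without privacy | 25 [9, 10] | **17** |
| the same, uniform capacities | 23 [9, 10] | **11** |
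| the same, uniform soft capacities | 13 [9, 10] | **9** |
| privacy, capacities (supplier) | 13 [10, 12] | **11** |
| privacy, fairness | 40 / 41 [12]; 17 / 23 by combining [5] and [12] | **5 / 7** |
| privacy, fairness, capacities | 225 / 325 [12] | **12 / 15** |

Factor 3 was known for the related r-gathering problem, which has no bound on the number of centers [4]. Generalized lower bounds were studied for the sum-of-radii objective in [6].

**What is new in the proofs.** Theorem 1 uses the greedy algorithm of Charikar, Khuller, Mount and Narasimhan [8]. We observe that its inner balls are disjoint, so privacy costs nothing once unusable locations are removed.

The new ingredient of Theorem 2 is Lemma 7: after a suitable sorting of the locations, some optimal solution is a dominating set of a prefix. This replaces the skeletons of Cygan and Kociumaka [9] and makes rounding methods for the problem without outliers applicable. Those methods come from Khuller and Sussmann [11] and An et al. [3], and we prove the versions we need. Theorem 3 combines them with the fair rounding idea of Bercea et al. [5].

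**Thresholds.** The optimum is one of the |P||L| point–location distances, and we try each such value τ. It therefore suffices to find a solution of radius at most ρτ whenever one of radius at most τ exists. Write N(f) for the points within τ of a location f, and N(j) for the locations within τ of a point j. For a vector y, write y(A) = Σ_{f∈A} y_f.

## 2. Proof of Theorem 1

Let ω denote the weights. Call a location f *usable* if N(f) ∈ 𝒜_f.

**Algorithm.** Set U_0 = P. For t = 1, …, k:

1. Choose a usable f_t maximizing the weight of G_t = N(f_t) ∩ U_{t−1}. If no usable location gives positive weight, stop.
2. Open f_t and set U_t = {j ∈ U_{t−1} : d(j,f_t) > 3τ}.

Let U be the last set U_t computed. Assign N(f_t) to f_t for every opened f_t. Assign each other point of P∖U to any open location within 3τ. The points of U are the outliers.

**The clusters are admissible.** Suppose N(f_s) meets N(f_t) for some s < t. Then d(f_s,f_t) ≤ 2τ, so all of N(f_t) lies within 3τ of f_s. Hence G_t is empty, a contradiction.

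The balls N(f_t) are therefore disjoint, and the assignment is well defined. The cluster of f_t contains N(f_t), so it belongs to 𝒜_{f_t} by upward closure.

**The outliers weigh at most z.** Take a solution of radius at most τ, with clusters O_1, …, O_m, where m ≤ k, and outlier set Z. Its locations are usable by upward closure.

If the algorithm stops early, then ω(O_i ∩ U) = 0 for every i, so ω(U) ≤ ω(Z) ≤ z.

Otherwise it performs k steps. Call step t a *hit* if G_t meets some O_i, and in that case mark one such O_i. This cluster has diameter at most 2τ and meets N(f_t), so it is disjoint from U_t. Thus different hits mark different clusters, and every marked cluster is disjoint from U.

Since m ≤ k, we can map the unmarked clusters injectively to the steps that are not hits. If O_i is mapped to step t, the greedy choice gives

$$\omega(O_i\cap U)\le \omega(O_i\cap U_{t-1})\le \omega(G_t).$$

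For the steps that are not hits, the sets G_t are disjoint subsets of Z∖U. Summing gives ω(U∖Z) ≤ ω(Z∖U), and hence ω(U) ≤ ω(Z) ≤ z. ∎

**Optimality.** The matching lower bounds are known [2, 8], and we recall the argument. Take the incidence graph of a Set Cover instance, with shortest-path distances truncated at 3. Let the sets be locations and the elements be points, with ℓ = 1 and z = 0. The optimum is 1 if k sets cover all elements, and 3 otherwise. So any factor below 3 is NP-hard for the supplier version.

The same holds for P = L with location-dependent lower bounds. Let z be the number of sets, and replace each element by z+1 copies. Give the sets lower bound 1 and the copies lower bound n+1.

**Strong privacy with P = L and z = 0.** Here the argument of [1] gives factor 2. Choose a maximal set S of points at pairwise distance more than 2τ. These points lie in distinct optimal clusters, so |S| ≤ k. Assign to each s ∈ S its whole optimal cluster, and assign every other point to a member of S within 2τ. This shows that a feasible assignment of radius 2τ exists. One flow computation per color finds such an assignment.

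## 3. Rounding tools

In this section K is a set of locations, and y ∈ [0,1]^K has integer sum y(K). We call y_f the *mass* of f.

### 3.1 Frames

A *(Δ,R)-frame* consists of:

* a rooted tree whose nodes lie in the metric space, with adjacent nodes at distance at most Δ;
* a partition of K into *cells* C_v, one for each node v;
* *cores* B_v ⊆ C_v with y(B_v) ≥ 1.

We require that every location in

$$D_v=C_v\cup\bigcup_{c\text{ child of }v}B_c$$

lies within R of v. We use two standard constructions [3, 11].

**Frame A.** Let H be a connected graph on K whose edges have length at most δ. Suppose y(N_H[f]) ≥ 1 for every closed neighborhood N_H[f].

Start with any vertex as the root. While some vertex is at least 3 hops from all current nodes, choose one whose nearest node is exactly 3 hops away, and make it a child of that node. The cores B_v = N_H[v] are disjoint. Every vertex outside the cores is 2 hops from some node, and we put it in that node's cell. This gives a (3δ,4δ)-frame.

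**Frame B.** Consider a component, containing at least one point, of the bipartite graph that joins points to locations within τ. Let K be its locations, and suppose y(N(j)) ≥ 1 for each of its points j.

Grow a tree on the points in the same way, with 4 hops in place of 3. The cores B_v = N(v) are disjoint. Every point is within 2 hops of a node. Hence every location outside the cores can be put in the cell of a node 3 hops away. This gives a (4τ,5τ)-frame.

### 3.2 From shipments to assignments

Let S ⊆ K, and let ∼ be a relation between K and S. For a function a ≥ 0 on K, an *a-shipment* distributes the amount a(f)y_f from each f ∈ K among the g ∈ S with f ∼ g. Each g may receive at most a(g) in total.

**Lemma 4.** Let x ≥ 0 satisfy

$$\sum_f x_{fj}\le 1\quad\text{for all }j,\qquad \ell y_f\le \sum_j x_{fj}\le u(f)y_f\quad\text{for all }f.\tag{1}$$

Suppose that |S| = y(K), that u ≥ ℓ on S, and that both a 1-shipment and a u-shipment exist. Then in polynomial time we can assign at least Σ x_{fj} points to S so that:

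* each g ∈ S receives between ℓ and u(g) points;
* j is assigned to g only if x_{fj} > 0 and f ∼ g for some f.

*Proof.* For either shipment, redistribute the fractional assignment of each f in the proportions in which f ships. This uses only permitted pairs (j,g).

The u-shipment gives a fractional assignment of value Σ x_{fj} that respects the capacities. In the 1-shipment every g receives exactly 1, since |S| = y(K). It therefore gives a fractional assignment in which every load is at least ℓ.

By flow integrality, we can assign exactly ℓ distinct points to each g using permitted pairs. Extend this to a maximum flow with sink capacities u(g), using simple augmenting paths. Such paths never decrease the flow on an arc into the sink, so all loads remain at least ℓ. The maximum flow has value at least Σ x_{fj}. ∎

### 3.3 Arbitrary capacities

Given a frame, define from the leaves upward

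$$Y_v=y(C_v)+\sum_{c\text{ child of }v}\varphi_c,\qquad q_v=\lfloor Y_v\rfloor,\qquad \varphi_v=Y_v-q_v.\tag{2}$$

Summing over v gives Σ q_v + φ_root = y(K). Since y(K) is an integer, φ_root = 0 and Σ q_v = y(K).

The next lemma is the tree rounding of [3], arranged to give both shipments. Ding et al. [10] also adapt that rounding to lower bounds.

**Lemma 5.** Write f ∼ g if some D_v contains both f and g. In polynomial time we can find S ⊆ supp(y) with |S| = y(K) that admits a 1-shipment and a u-shipment.

*Proof.* Discard the locations of mass zero. Let the *hub* h_v be a location of maximum capacity in B_v. Move mass from the rest of B_v to h_v until h_v has mass 1.

It suffices to construct shipments for the new masses. Indeed, mass has moved only to locations of at least the same capacity, and any D_w containing h_v contains all of B_v.

*Upward pass.* The *items* of v are the locations of C_v and the tokens created by the children of v. Each item e has a capacity u(e) and a mass m(e) ∈ [0,1]. The masses sum to Y_v, so there are at least ⌈Y_v⌉ items. Sort them as e_1, e_2, … by nonincreasing capacity, and write q = q_v.

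If φ_v > 0, then v creates a *token* t_v with

$$m(t_v)=\varphi_v,\qquad u(t_v)=\min\{u(h_v),u(e_{q+1})\}.$$

For both a = u and a ≡ 1 we have

$$\sum_i m(e_i)a(e_i)-\varphi_v a(t_v)\le\sum_{i\le q}a(e_i),\tag{3}$$

where the token term is absent if φ_v = 0. For a ≡ 1, this is an equality.

For a = u, the first sum is largest when the mass is placed on the first items. This proves (3) if φ_v = 0 or u(t_v) = u(e_{q+1}). Otherwise u(t_v) = u(h_v). The left side is then the weighted sum after lowering the hub's mass by φ_v. The remaining masses total q, so (3) follows again.

*Downward pass.* At v, select e_1, …, e_q. If the parent of v selected t_v, select one extra item: h_v if it is not yet selected, and e_{q+1} otherwise. So whenever t_v is selected, h_v is selected too, and the extra item has a-value at least a(t_v).

Let S be the set of selected locations. The number of selected items is Σ q_v plus the number of selected tokens. Hence |S| = Σ q_v = y(K).

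*Shipping.* Fix a = u or a ≡ 1, and form a pool at each node. Each hub h_v sends φ_v a(t_v) ≤ a(h_v) to the pool of its parent node. All other supply in C_v goes to pool v. Thus the contents of pool v originate in D_v, and their total is the left side of (3).

Each selected item e of v offers room a(e) to pool v. The one exception is that h_v holds back a(t_v) ≤ a(h_v) when t_v is selected. The extra item compensates for this. So the room offered is at least the right side of (3), and the pool fits.

Whatever pool v gives to a selected token t_c is delivered to h_c. This location is open, lies in D_v, and has held back enough room. Thus everything in pool v starts and ends in D_v. ∎

### 3.4 Uniform capacities

The next lemma is in the spirit of the 6-approximation of [11].

**Lemma 6.** In Frame A, we can find in polynomial time a set S ⊆ K with |S| = y(K) and a 1-shipment that moves mass at most 5 hops in H. If S may be a multiset, 4 hops suffice.

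*Proof.* Each node v sends mass φ_v from B_v to the pool of its parent. The remaining mass of C_v goes to pool v. Pool v then has mass q_v. It consists of *local* mass within 2 hops of v and *imported* mass within 4 hops of v. For the multiset claim, open q_v copies of v.

For the first claim, declare the following vertices *available* to v:

* the vertices of C_v, except v itself when φ_v > 0;
* the children c of v with φ_c > 0.

No vertex is available to two nodes, and the vertices available to v lie within 3 hops of v. There are at least q_v of them, because Y_v ≤ |C_v| + |{c : φ_c > 0}|, and q_v < Y_v when φ_v > 0.

For each child c with φ_c > 0, choose a neighbor p of v that is 2 hops from c. Group these children by p, and let M_p be the sum of φ_c over group p. Open ⌊M_p⌋ children of the group and fill them with the group's imported mass. That mass lies within 3 hops of p, so it travels at most 5 hops.

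The imported mass left over is r = Σ_p (M_p − ⌊M_p⌋) ≤ deg_H(v). The total mass left in the pool is an integer q′ ≥ r. Open q′ further available vertices, taking neighbors of v first. This opens min{q′, deg_H(v)} ≥ r neighbors of v.

Send the remaining imported mass to these neighbors, over at most 4+1 hops. Fill the remaining room with local mass, over at most 2+3 hops. ∎

## 4. Proof of Theorem 2

Let ū(f) = min{u(f), |N(f)|}, and order the locations f_1, f_2, … by nonincreasing ū. Let H_t be the graph on {f_1, …, f_t} in which f and g are adjacent when N(f) ∩ N(g) ≠ ∅. Its edges have length at most 2τ.

**Lemma 7 (dominated prefix).** Suppose a feasible solution of radius at most τ exists. Then, for some t, there is one whose open locations all lie in H_t and form a dominating set of H_t.

*Proof.* Choose such a solution that minimizes the largest index t of an open location. Suppose some f_i with i < t is neither open nor adjacent to an open location. Then all points of N(f_i) are outliers.

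Let s be the size of the cluster of f_t. We have

$$\ell\le s\le \bar u(f_t)\le \bar u(f_i).$$

Close f_t, open f_i, and assign s points of N(f_i) to f_i. The result is feasible, with the same numbers of open locations and outliers. Its largest index is smaller than t, a contradiction. ∎

This exchange step appears in [9], where it certifies an open location near each member of a sparse skeleton. Lemma 7 certifies one near *every* remaining location. That lets us build a tree with edges of length 6τ, where [9] has 10τ.

**Algorithm.** Try every t. For each component K of H_t and each integer q with 1 ≤ q ≤ |K|, solve the following linear program LP(K,q). Its variables are y ∈ [0,1]^K and x_{fj} ≥ 0 for f ∈ K and j ∈ N(f).

$$\max\sum x_{fj}\quad\text{subject to (1)},\quad y(K)=q,\quad y(N_{H_t}[f])\ge1\ \text{ for all }f\in K.$$

Give infeasible programs the value −∞. As in [9], use dynamic programming over the components to choose integers q_K with Σ q_K ≤ k that maximize the total value. For the t of Lemma 7, the total is at least n − z. Fix any t with this property.

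For each component, build Frame A with δ = 2τ, so that R = 8τ. Apply Lemmas 5 and 4.

**Analysis.** Different components are adjacent to disjoint sets of points, so their assignments can be combined. We open Σ q_K ≤ k locations, serve at least n − z points, and satisfy all lower and upper bounds.

If j is assigned to g, then some f with d(j,f) ≤ τ lies in a common set D_v with g. Therefore

$$d(j,g)\le \tau+2R=17\tau.$$

**Uniform capacities.** Here a 1-shipment scales to a u-shipment, because ū was used only for sorting. Using Lemma 6 in place of Lemma 5 gives radius τ + 5·2τ = 11τ.

For uniform soft capacities, first replace each location by n coincident copies. The multiset case of Lemma 6 gives radius τ + 4·2τ = 9τ.

**No outliers.** Use the components of the bipartite threshold graph that contain a point. Replace the domination constraints by y(N(j)) ≥ 1 for every point j, which is valid when z = 0. The same algorithm with Frame B gives radius τ + 2·5τ = 11τ. ∎

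The formulation in [10] requires exactly k open locations. The proof covers it as well: require Σ q_K = k in the dynamic program. Both the exchange and the rounding preserve the number of open locations.

## 5. Proof of Theorem 3

Let P_i be the set of points of color i. Put b_i = |P_i| / gcd(|P_1|, |P_2|, …) and b = Σ b_i. A *fairlet* is a set with exactly b_i points of each color i. Since the b_i have greatest common divisor 1, the fair sets are exactly the disjoint unions of fairlets.

Measured in fairlets, the size bounds are ℓ′ = ⌈ℓ/b⌉ ≥ 1 and u′(f) = ⌊u(f)/b⌋. If there are no capacities, take u ≡ n.

**The linear program.** Work in each component of the threshold graph that contains a point. For P = L, use the graph on P that joins pairs within τ. Otherwise use the bipartite graph. Let K and J be the locations and points of the component.

Find the smallest integer q for which the following system is feasible. Here y ∈ [0,1]^K, s ≥ 0, and x ≥ 0 is supported on pairs within τ.

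$$\sum_f x_{fj}=1,\qquad y(N(j))\ge1\qquad(j\in J),$$

$$\sum_{j\in P_i\cap J}x_{fj}=b_is_f,\qquad \ell'y_f\le s_f\le u'(f)y_f\qquad(f\in K,\ \text{all }i),$$

$$y(K)=q.$$

A solution of radius at most τ satisfies this system in each component, with s_f the number of fairlets at f. So the chosen values q sum to at most k.

Build Frame A with δ = τ in the center case, and Frame B in the supplier case. The cores are disjoint and have mass at least 1, so the frame has at most q nodes.

**Forming fair sets.** Each b_i·s(K) = |P_i ∩ J| is an integer, so s(K) is an integer. Also s(B_v) ≥ ℓ′ ≥ 1 for every node v.

Apply recursion (2) to s in place of y. Each node sends its fractional part to its parent, taking that amount from its core. This produces numbers s_{fv} ≥ 0, nonzero only for f ∈ D_v, such that

$$\sum_v s_{fv}=s_f,\qquad n_v:=\sum_f s_{fv}\in\mathbb Z.$$

Moreover n_v ≥ ⌊s(C_v)⌋ ≥ ℓ′.

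Assign each point j to node v to the extent Σ_f x_{fj}s_{fv}/s_f, summing over f with s_f > 0. Every point is fully assigned. Node v receives exactly b_i n_v of color i, all from within distance R + τ.

Now apply flow integrality to each color. We obtain a partition of J into sets W_v, where W_v consists of n_v fairlets and lies within R + τ of v.

**Without capacities.** Use the sets W_v as clusters. They are fair and have size at least bℓ′ ≥ ℓ. If P = L, open v, which gives radius 5τ. Otherwise open any location of B_v = N(v), which gives radius 6τ + τ = 7τ.

**With capacities.** Split each W_v into n_v fairlets, and treat each fairlet as one point. Assign each fairlet of W_v to f to the extent s_{fv}/n_v. The load of f is s_f, so (1) holds with bounds ℓ′ and u′. Also u′ ≥ ℓ′ on the support of y. Lemmas 5 and 4 therefore open q locations and assign all fairlets within these bounds.

A fairlet of W_v is assigned to a location in some D_w that meets D_v. A location of a cell C_c can lie only in D_c and in the set D of the parent of c. So v and w are equal or adjacent, and the radius is at most

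$$(R+\tau)+\Delta+R.$$

This is 12τ for Frame A and 15τ for Frame B. ∎

## 6. The remaining gap

For private k-center with outliers, P = L and a single lower bound ℓ, I do not determine whether a factor below 3 is possible. The known hardness is 2.

With only one of the two constraints, factor 2 is achievable [1, 7]. For outliers it comes from rounding the natural linear relaxation. That relaxation cannot improve on Theorem 1 once privacy is added.

**Proposition 8.** Consider the relaxation with y ∈ [0,1]^L, with x ≥ 0 supported on pairs within τ, and with constraints

$$x_{fj}\le y_f,\quad \sum_fx_{fj}\le1,\quad \sum_jx_{fj}\ge\ell y_f,\quad y(L)\le k,\quad \sum x_{fj}\ge n-z.$$

There is a connected graph metric with P = L for which this relaxation is feasible at τ = 1, while every solution has radius at least 3.

*Proof.* Let (a_1, …, a_6) = (5,3,3,2,1,1), and take the following sets T and values y_T.

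| T | {1,2} | {1,3} | {1,4,5} | {1,4,6} | {2,3,4} | {2,3,5,6} |
|---|---|---|---|---|---|---|
| y_T | 1/8 | 1/8 | 3/8 | 3/8 | 2/8 | 5/8 |

Every T satisfies Σ_{i∈T} a_i = 8. For each i, the sets containing i have total value 1, and the other sets have total value 7/8.

Create a vertex for each T. For each i, add a group A_i of 200a_i vertices adjacent to the sets containing i. Also add a group Z_i of 32 vertices adjacent to the sets not containing i. The graph is connected and has n = 3198 vertices. Put ℓ = 1600, k = 2 and z = 30.

Set x_{Tj} = y_T for each neighbor j of T, and set all remaining variables to zero. Every T has at least 1600 neighbors. The total served is 3000 + (7/8)·192 = n − 30. So the relaxation is feasible.

Since n < 2ℓ, an integral solution has only one center. A center in A_i is at distance at least 4 from all of Z_i, and conversely. A center T is at distance at least 3 from all of A_i for i ∉ T. Each of these groups has more than z points, so the radius is at least 3. ∎
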